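\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Nash}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

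\title{Almost spherical Perelman entropy: Gromov--Hausdorff limits, optimal rates and dynamical stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Gromov--Hausdorff limits of volume-normalised three-manifolds whose $\nu$-entropy tends to that of the round sphere. They are exactly the length spaces onto which $\Sph^3$ admits a $1$-Lipschitz surjection with connected fibres. Distances can thus collapse completely, but they exceed the round ones by at most $C\sqrt{\delta\log(1/\delta)}$, where $\delta$ is the entropy deficit. For surfaces we prove the two-sided bound $C\sqrt\delta$. Both rates are optimal. In all higher dimensions, the analogous limits occur, and there are no others if the $\mu$-entropy also converges at small scales. Under such a small-scale entropy condition, and with no curvature assumption, we prove in every dimension that the normalised Ricci flow converges to a round metric.
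\end{abstract}

\section{Introduction and main results}

How closely does a closed manifold resemble the round sphere if its $\nu$-entropy, in the sense of Perelman \cite{Per}, is almost spherical? B.~Wang \cite[Conjecture 9.3]{Wan} conjectured that the sphere maximises $\nu$ and that almost maximisers converge to it under the normalised Ricci flow. Buzano and S.~Wang \cite{BW} recently proved this in dimension three. They also showed that almost maximising surfaces of area $4\pi$ converge to $\Sph^2$ in the Gromov--Hausdorff sense, without a rate, and they constructed for each $n\geq3$ a sequence for which the analogous convergence fails.

In this article we determine the extent of this failure, find the optimal form of the stability that remains, and prove a dynamical stability theorem in all dimensions.

Let $g_0$ be the unit round metric on $\Sph^n$, with distance $d_0$, volume $V_n$ and entropy $\nu_n$. We call a closed Riemannian $n$-manifold $(M,g)$ \emph{normalised} if its volume is $V_n$, and we write
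\[
\delta(g)=\nu_n-\nu(g).
\]

\begin{thm}[Optimal stability in dimension $n=2$]\label{thm.two}
There are $\delta_0,C>0$ such that every normalised surface $(M,g)$ with $\delta=\delta(g)\leq\delta_0$ admits a conformal diffeomorphism $\Psi:\Sph^2\to M$ with
\[
\abs{d_g(\Psi(x),\Psi(y))-d_0(x,y)}\leq C\sqrt\delta\qquad\text{for all }x,y\in\Sph^2.
\]
In particular $\dGH((M,g),(\Sph^2,g_0))\leq C\sqrt\delta$. In neither estimate can $\sqrt\delta$ be replaced by $o(\sqrt\delta)$.
\end{thm}

For a closed manifold $(M,g)$, let $\cL(M,g)$ be the class of compact length spaces $X$ for which there is a \emph{$1$-Lipschitz surjection $M\to X$ with connected fibres}. Put $\cL_n=\cL(\Sph^n,g_0)$.

\begin{thm}[Classification of limits in dimension $n\geq3$]\label{thm.limits}
For $n\geq3$ and a compact metric space $X$, the following are equivalent.
\begin{enumerate}[(a)]
\item $X\in\cL_n$.
\item $X$ is the Gromov--Hausdorff limit of normalised $n$-manifolds $(M_k,g_k)$ such that $\nu(g_k)\to\nu_n$ and $\mu(g_k,\cdot)\to\mu(g_0,\cdot)$ uniformly on $(0,1]$.
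\end{enumerate}
The metrics in (b) can be taken conformal to $g_0$. If $n=3$, both are also equivalent to:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $X$ is the Gromov--Hausdorff limit of normalised three-manifolds with $\nu(g_k)\to\nu_3$.
\end{enumerate}
Every normalised sequence satisfying the entropy conditions of (b) or (c) has a convergent subsequence.
\end{thm}

The class $\cL_n$ contains the point, all intervals of length at most $\pi$, all Riemannian metrics $h\leq g_0$ on $\Sph^n$, and all quotients of $\Sph^n$ by closed connected groups of isometries. In particular, the distance to the round sphere can tend to $\pi/2$, the largest value possible in $\cL_n$. The separation established in \cite[Theorem 1.2]{BW} is less than $0.06$.

The necessity of (a) is a one-sided form of stability. In dimension three its optimal rate contains a logarithm.

\begin{thm}[Optimal one-sided stability in dimension $n=3$]\label{thm.three}
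There are $\delta_0,C>0$ such that every normalised three-manifold $(M,g)$ with $0<\delta=\delta(g)\leq\delta_0$ admits a diffeomorphism $\Psi:\Sph^3\to M$ with
\[
d_g(\Psi(x),\Psi(y))\leq d_0(x,y)+C\sqrt{\delta\log(1/\delta)}\qquad\text{for all }x,y\in\Sph^3.
\]
The error cannot be replaced by $o\big(\sqrt{\delta\log(1/\delta)}\big)$, even if $\Psi$ is only required to be surjective.
\end{thm}

Our last result is dynamical. To read its hypothesis, note that $\mu(g_0,\tau)=-\frac{n(n-1)}3\tau^2+o(\tau^2)$ as $\tau\to0$, see \cite{Che}.

\begin{thm}[Ricci flow stability in dimension $n\geq3$]\label{thm.flow}
For every $n\geq3$ there is $\eta>0$ with the following property. Let $(M^n,g)$ be normalised with $\nu(g)\geq\nu_n-\eta$, and suppose that for some $\theta\in(0,\eta]$,
\begin{equation}\label{eq.small}
\inf_{0<\tau\leq\theta}\mu(g,\tau)\geq-\Big(\frac{n(n-1)}3+\eta\Big)\theta^2 .
\end{equation}
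Then $M$ is diffeomorphic to $\Sph^n$, and the normalised Ricci flow of $g$ is immortal and converges exponentially to a round metric. Moreover $\nu(g)\leq\nu_n$, with equality only if $g$ is round.

For any $\tau_0>0$ there is $\eps=\eps(n,\tau_0)>0$ such that \eqref{eq.small} holds, for a suitable $\theta$, whenever $\mu(g,\cdot)\geq\mu(g_0,\cdot)-\eps$ on $(0,\tau_0]$.
\end{thm}

Theorem \ref{thm.flow} applies for large $k$ to every sequence in Theorem \ref{thm.limits}(b), including those that collapse to a point. By Proposition \ref{prop.entropy} it also applies to the examples of \cite{BW}. The contrast between metric instability and dynamical stability, found there for $n=3$, therefore occurs in all dimensions $n\geq 3$.

For $n\geq4$ we do not prove Wang's conjecture itself, which amounts to removing \eqref{eq.small}. Nor do we know whether the condition on $\mu$ in Theorem \ref{thm.limits}(b) can be dropped in these dimensions.

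\subsection{Comparison to previous results}

Lee, Naber and Neumayer \cite{LNN} showed that for $n\geq4$ distances may degenerate under almost Euclidean bounds on entropy and scalar curvature. Curves were pulled to points under scalar curvature bounds by Basilio, Dodziuk and Sormani \cite{BDS} and by Kazaras and Xu \cite{KX}. Lee and Topping \cite{LT}, and then \cite{KX}, used dense families of shortened curves to obtain smooth conformal metrics as limits of metrics of positive scalar curvature. We use such families too, together with the double-logarithmic conformal factors and the Hardy inequality of \cite{BW}. There are two new points. The shortening factor, which is restricted in \cite{BW}, is now arbitrary, and the target space has no regularity.

The two-dimensional theorem of \cite{BW} rests on a qualitative almost rigidity theorem of Xu \cite{Xu}. Like Xu, we apply the Moser--Trudinger inequality to the logarithm of a first eigenfunction. Our argument gives the optimal rate in his theorem for the operator $-\Delta+\frac12K$.

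Convergence of the flow in all dimensions was proved by Wang \cite{Wan} under an almost sharp Ricci lower bound and volume condition, and by Ma and Wang \cite{MW} under an integral Ricci bound. These hypotheses force Gromov--Hausdorff closeness to the sphere, whereas ours do not. The closest predecessor of Theorem \ref{thm.flow} is the rigidity theorem of Cheng \cite{Che}. He showed that a fixed metric with $\mu(g,\tau)\geq\mu(g_0,\tau)-o(\tau^2)$ satisfies $\abs{\Rm}^2\leq2n(n-1)$, and hence has constant curvature if $R\geq n(n-1)$. We use the same algebraic mechanism. Since \eqref{eq.small} gives no bound on the curvature of $g$, we apply it at a positive time of the flow.

\subsection{Outline of the proofs and organisation of the article}

Section \ref{sec.prelim} collects background. In Section \ref{sec.flex} we approximate any space in $\cL(M,g)$ by collapsing finitely many geodesic segments, and we show that this can be done at almost no cost in entropy at any scale. Section \ref{sec.two} reduces Theorem \ref{thm.two} to a perturbed Liouville equation. In Section \ref{sec.three} we convert Perelman's monotonicity formula into a space-time $L^2$ bound for $\Ric-g/2\tau$. Integrating it along geodesics, over the times between $\delta$ and $1$, produces the logarithm in Theorem \ref{thm.three}. In Section \ref{sec.flow} we prove Theorem \ref{thm.flow} and complete the classification.

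\section{Preliminaries and notation}\label{sec.prelim}

Manifolds are connected, and $\abs{\Rm}^2=\sum R_{abcd}^2$. For $v\geq0$ with $\norm v_{L^2}=1$, put
\begin{gather*}
\W_g(v,\tau)=\tau Q_g(v)-\Nash_g(v^2)-n-\frac n2\log(4\pi\tau),\\
Q_g(v)=\int(4\abs{\nabla v}^2+Rv^2)\,dV,\qquad \Nash_g(v^2)=\int v^2\log v^2\,dV.
\end{gather*}
Then $\mu(g,\tau)=\inf_v\W_g(v,\tau)$, $\nu(g)=\inf_{\tau>0}\mu(g,\tau)$ and $\lambda(g)=\inf_vQ_g(v)$. We have
\[
\nu_n=\log V_n+\frac n2\log\frac{n-1}{2\pi}-\frac n2,\qquad \nu(\Sph^n/\Gamma)=\nu_n-\log\abs\Gamma .
\]
The function $\mu(g,\tau)+\frac n2\log\tau$ is concave in $\tau$, and $\mu(g,\tau)\to0$ as $\tau\to0$. The entropy $\nu$ is upper semicontinuous under pointed smooth convergence, if compactly supported test functions are used on the limit \cite[Lemma 5.1]{BW}.

We recall some facts about Ricci flows $g(t)$ on closed manifolds \cite{Per,KL}. Let $\tau=T-t$ and let $u=(4\pi\tau)^{-n/2}e^{-f}$ be a solution of $-\partial_tu=\Delta u-Ru$ with unit mass. Then
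\begin{equation}\label{eq.mono}
\frac d{dt}\W_{g(t)}(\sqrt u,\tau)=2\tau\int\abs S^2u\,dV,\qquad S=\Ric+\nabla^2f-\frac g{2\tau}.
\end{equation}
The quantities $\mu(g(t),T-t)$ and $\nu(g(t))$ are nondecreasing, and $\lambda'\geq\frac2n\lambda^2$. If $\mu(g,\tau)\geq-A$ for $\tau\leq r^2$ and $\abs{\Rm}\leq r^{-2}$, the injectivity radius is at least $c(n,A)r$. If $\abs{\Rm}\leq K(t)$ at time $t$, Hamilton's distance estimate \cite[Section 17]{Ham95} gives
\begin{equation}\label{eq.dist}
d_{g(s)}\leq d_{g(t)}+C_n\int_s^t\sqrt{K(t')}\,dt'\qquad(s\leq t).
\end{equation}
We also use Shi's estimates and Hamilton's compactness theorem \cite{Ham95}.

\begin{lem}\label{lem.lambda}
If $(M^n,g)$ is normalised and $\nu(g)>-\infty$, then $\lambda(g)\geq n(n-1)e^{-2\delta(g)/n}$.
\end{lem}

\begin{proof}
We argue as in \cite[Section 4]{BW}. Testing with the first eigenfunction of $-4\Delta+R$ and using Jensen's inequality gives $\nu(g)\leq\tau\lambda+\log V_n-n-\frac n2\log(4\pi\tau)$ for all $\tau$. Hence $\lambda>0$. Now take $\tau=n/(2\lambda)$.
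\end{proof}

Finally, $\nu$ is analytic in a $C^{2,\alpha}$-neighbourhood of $g_0$ \cite[Lemma 4.1]{Kro}. Its first variation at $g_0$ vanishes, and its second variation, computed in \cite{CHI}, is a bounded quadratic form on $W^{1,2}$. By Taylor's theorem,
\begin{equation}\label{eq.taylor}
\delta(e^{2\varphi}g_0)\leq C\big(\norm\varphi_{W^{1,2}}^2+\norm\varphi_{C^3}^3\big)\qquad\text{if $\norm\varphi_{C^3}$ is small.}
\end{equation}
This is needed only for the optimality statements.

\section{Construction of all limits for $n\geq3$}\label{sec.flex}

Throughout this section, $(M,g)$ is a closed manifold with $n\geq3$ and $\lambda(g)>0$. We fix $X\in\cL(M,g)$ and a corresponding map $P:M\to X$, and set $d(x,y)=d_X(P(x),P(y))$. Thus $d\leq d_g$. Our aim is the following result.

\begin{thm}\label{thm.flex}
There are smooth metrics $g_k\leq g$, conformal to $g$, such that $d_{g_k}\to d$ uniformly, $\Vol(g_k)\to\Vol(g)$, $\nu(g_k)\to\nu(g)$, and $\mu(g_k,\cdot)\to\mu(g,\cdot)$ uniformly on bounded subsets of $(0,\infty)$.
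\end{thm}

\begin{defn}
A \emph{network} $Z$ is a finite collection of geodesic segments in $M$; we also write $Z$ for their union. A \emph{chain} is a finite sequence of points of $M$. A step of a chain is \emph{free} if both its ends lie on one segment of $Z$. Any other step costs the $d_g$-distance between its ends. Let $d_Z(x,y)$ be the infimum of the total costs of chains from $x$ to $y$.
\end{defn}

Geodesics of $X$ need not lift to rectifiable curves, and a careless approximation could create unwanted shortcuts. The next lemma avoids this by placing the segments in level sets of a $1$-Lipschitz function.

\begin{lem}[Lifting one geodesic]\label{lem.lift}
Let $\gamma:[0,\ell]\to X$ be a minimising unit speed geodesic from $P(x)$ to $P(y)$, where $\ell\geq0$, and let $r>0$. There is a network $Z$ such that $P(Z)$ lies within distance $r$ of $\gamma$, $d_Z(x,y)\leq\ell$, and $d_Z\geq d-2r$ on $M\times M$.
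\end{lem}

\begin{proof}
There are points $x=x_0,\dots,x_N=y$ with
\[
P(x_i)=\gamma(s_i),\qquad s_0\leq\dots\leq s_N,\qquad d_g(x_{i-1},x_i)<r.
\]
Indeed, the fibre $K_s=P^{-1}(\gamma(s))$ is connected, so if such a sequence starting at $x$ reaches one of its points, then all its points can be reached. By compactness, $K_{s'}$ lies in the open $r$-neighbourhood of $K_s$ when $s'$ is close to $s$. Hence the supremum of the reachable parameters is reachable and equals $\ell$.

Define
\[
F_i=s_i+(d_g(\cdot,x_i)-r)_+,\qquad F=\min_iF_i,\qquad A_i=\{p\in\overline B_r(x_i):F(p)=s_i\}.
\]
The function $F$ is $1$-Lipschitz, $F(x)=0$ and $F(y)\leq\ell$. We travel from $y$ to $x$ by alternating two moves.

\emph{Descent.} At a point $p$ with $F(p)=F_i(p)$, move a distance $(d_g(p,x_i)-r)_+$ along a minimising geodesic towards $x_i$. The endpoint $p'$ satisfies $F(p')\leq s_i=F(p)-d_g(p,p')\leq F(p')$. So $p'\in A_i$, and the distance travelled equals the decrease of $F$.

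\emph{Level move.} From $p'\in A_i$ with $i\geq1$, follow minimising geodesics to $x_i$ and then to $x_{i-1}$. Stop at the first point $q$ where $\min_{j<i}F_j\leq s_i$; this condition holds at $x_{i-1}$. The path lies in $\overline B_r(x_i)$, and $F_j\geq s_i$ for $j\geq i$. Hence the path up to $q$ lies in $A_i$, and $F(q)=F_j(q)$ for some $j<i$. If $i=0$, we go straight to $x$ inside $A_0=\overline B_r(x)$ and stop.

The index decreases, so the procedure ends at $x$. Let $Z$ consist of the segments of the level moves. Then $P(Z)$ lies within distance $r$ of $\gamma$, and $d_Z(x,y)\leq F(y)\leq\ell$. Since $F$ is constant on each segment, points $p\in Z\cap A_i$ and $q\in Z\cap A_j$ satisfy
\[
d_Z(p,q)\geq\abs{F(p)-F(q)}=\abs{s_i-s_j}\geq d(p,q)-2r.
\]
For a general chain, apply this between the start of its first free step and the end of its last one, and use $d\leq d_g$ on the remainder.
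\end{proof}

\begin{prop}[Approximation by networks]\label{prop.network}
The pseudometric $d$ is a uniform limit of pseudometrics $d_Z$.
\end{prop}

\begin{proof}
Let $Y$ be a finite $\eps$-net in $(M,g)$. There is a finite graph in $X$, whose edges are minimising segments meeting only at vertices, such that the points of $P(Y)$ are vertices and any two of them are joined by a minimising geodesic made of edges. To build it, add the required geodesics one at a time. Before adding a geodesic, go through the existing edges $e$, and replace the part between its first and last point on $e$ by a subsegment of $e$. The geodesic stays minimising and finally meets the old graph in finitely many points and intervals, so we can subdivide.

Let $m$ be the number of vertices. For small $\kappa>0$, cut each edge into a middle part and two end parts of length $\kappa$. The middle parts have mutual distances at least $3\sigma$ for some $\sigma>0$. Choose a lift in $M$ of each vertex and each cut point. Apply Lemma \ref{lem.lift}, with $r<\min\{\kappa,\sigma\}$, to all these parts, and also to the constant geodesics joining each $y\in Y$ to the chosen lift of $P(y)$. Let $Z$ be the union of the resulting networks. Then $d_Z\leq d$ on $Y\times Y$, so $d_Z\leq d+4\eps$ everywhere.

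For the lower bound, note that the networks of the middle parts are at mutual distance at least $\sigma$. Each of the other networks lies in a set $H_v=P^{-1}(\overline B_{2\kappa}(v))$, where $v$ is a vertex. Consider a chain of cost at most $D=\diam(M,g)$. Delete the part between its first and last visit to the first set $H_v$ that it meets, and repeat this on the rest of the chain with the remaining sets $H_v$. We obtain at most $m$ gaps, each of $d$-length at most $4\kappa$, and at most $m+1$ subchains whose free steps all belong to middle parts.

Changing from one middle part to another costs at least $\sigma$. The subchains therefore split into at most $m+1+D/\sigma$ blocks, each using at most one of the networks. Applying Lemma \ref{lem.lift} to each block gives
\[
d\leq d_Z+4m\kappa+2r(m+1+D/\sigma).
\]
Choose first $\kappa$ and then $r$ small.
\end{proof}

The next proposition extends \cite[Proposition 3.5]{BW} to conformal factors of arbitrary amplitude and to all scales.

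\begin{prop}[Convergence of the entropies]\label{prop.entropy}
Let $g_k=e^{2\varphi_k}g$, where the $\varphi_k$ are smooth, vanish on a fixed ball, and satisfy $-A\leq\varphi_k\leq0$ for a fixed $A$. Suppose that $\Vol_g(\supp\varphi_k)\to0$ and
\begin{equation}\label{eq.mult}
\int\abs{\nabla\varphi_k}^2w^2\,dV_g\leq o(1)\norm w_{W^{1,2}}^2\qquad\text{uniformly in }w.
\end{equation}
Then $\nu(g_k)\to\nu(g)$, and $\mu(g_k,\cdot)\to\mu(g,\cdot)$ uniformly on bounded subsets of $(0,\infty)$.
\end{prop}

\begin{proof}
For a test function $v$ of $g_k$, put $w=e^{n\varphi_k/2}v$. With all integrals taken with respect to $g$, the conformal transformation laws give $\int w^2=1$ and
\begin{align*}
Q_{g_k}(v)&=\int e^{-2\varphi_k}\big(4\abs{\nabla w}^2+Rw^2-4w\langle\nabla w,\nabla\varphi_k\rangle-(n-2)w^2\abs{\nabla\varphi_k}^2\big),\\
\Nash_{g_k}(v^2)&=\Nash_g(w^2)-n\int\varphi_kw^2 .
\end{align*}
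As $\lambda(g)>0$, the form $Q_g$ is comparable to $\norm\cdot^2_{W^{1,2}}$. The H\"older and Sobolev inequalities give $\int_{\supp\varphi_k}w^2\leq o(1)Q_g(w)$. So there are positive numbers $\eps_k\to0$ with
\begin{equation}\label{eq.Qlower}
Q_{g_k}(v)\geq\int\big(4e^{-2\varphi_k}\abs{\nabla w}^2+Rw^2\big)-\eps_kQ_g(w),\qquad n\int\abs{\varphi_k}w^2\leq\eps_k^2Q_g(w).
\end{equation}

\emph{Step 1: lower bound for $\tau\geq\eps_k$.} Since $e^{-2\varphi_k}\geq1$, \eqref{eq.Qlower} directly yields
\[
\mu(g_k,\tau)\geq\mu(g,(1-2\eps_k)\tau)+\tfrac n2\log(1-2\eps_k).
\]

\emph{Step 2: lower bound for $\tau\leq\eps_k$.} We localise according to the values of $\varphi_k$. Fix $\eta>0$ and finitely many smooth functions $\omega_j\geq0$, supported in intervals $[s_j-\eta,s_j]$, with $\sum\omega_j^2=1$ on $[-A,0]$. Put $w_j=\omega_j(\varphi_k)w$ and $m_j=\int w_j^2$, omitting any $j$ with $m_j=0$. Then
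\[
\sum_j\abs{\nabla w_j}^2\leq\abs{\nabla w}^2+C_\eta\abs{\nabla\varphi_k}^2w^2,
\]
and $e^{-2s_j}\leq e^{-2\varphi_k}$ on $\supp w_j$. By \eqref{eq.mult} and \eqref{eq.Qlower}, there are $\alpha_k\to1$ such that
\[
Q_{g_k}(v)\geq\alpha_k\sum_je^{-2s_j}Q_g(w_j)-C.
\]
Moreover $\int\varphi_kw^2\geq\sum m_j(s_j-\eta)$, and convexity gives $\Nash_g(w^2)\leq\sum m_j\Nash_g(w_j^2/m_j)$. The terms $ns_j$ cancel against the change of scale, and we obtain
\[
\W_{g_k}(v,\tau)\geq\sum_jm_j\W_g\big(w_j/\sqrt{m_j},\,\alpha_ke^{-2s_j}\tau\big)+\tfrac n2\log\alpha_k-n\eta-C\tau.
\]
All scales on the right tend to zero, and $\eta$ was arbitrary. Hence $\inf_{\tau\leq\eps_k}\mu(g_k,\tau)\geq-o(1)$.

\emph{Step 3: upper bound.} If $\tau_k\to\tau>0$, testing with a fixed $w$ gives $\limsup\mu(g_k,\tau_k)\leq\mu(g,\tau)$. If $\tau_k\to0$, truncated Gaussians in the ball where $g_k=g$ give $\limsup\mu(g_k,\tau_k)\leq0$.

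Thus $\mu(g_k,\tau_k)-\mu(g,\tau_k)\to0$ for every bounded sequence $\tau_k$. Since $\nu(g)\leq0$, the three steps also show that $\nu(g_k)\to\nu(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.flex}]
Fix a network $Z$, a small $\rho>0$ and a large $B$. After subdividing, each of the $m$ segments of $Z$ lies in the set $\{x'=0\}$ of a chart with coordinates $(x',x'')\in\R^2\times\R^{n-2}$, $\abs{x'}<\frac12$. Let $\beta_i\geq0$ be a cutoff function equal to $1$ on the $i$-th segment, supported in its chart and in its $\rho$-neighbourhood. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Following \cite{BW}, put
\[
\varphi_k=-B\sum_i\beta_i\,\chi\Big(\frac{\log\log(1/\abs{x'})-k}k\Big).
\]
These functions are smooth and uniformly bounded, and the volumes of their supports tend to zero. We apply the critical Hardy inequality \cite[Lemma 3.4]{BW},
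\[
\int_{\abs{x'}<1}\frac{h^2}{\abs{x'}^2\log^2(1/\abs{x'})}\,dx'\leq4\int_{\abs{x'}<1}\abs{\nabla h}^2\,dx',\qquad h\in W_0^{1,2},
\]
to $h=\beta_iw$ on each slice. It bounds the contribution of the derivatives of $\chi$ to \eqref{eq.mult} by $Ck^{-2}\norm w_{W^{1,2}}^2$. The terms containing $\nabla\beta_i$ are bounded and supported on sets of vanishing volume. Hence Proposition \ref{prop.entropy} applies, and clearly $\Vol(g_k)\to\Vol(g)$.

We have $g_k\leq g$ everywhere, $g_k\leq e^{-2B}g$ on $Z$, and $g_k=g$ outside the $\rho$-neighbourhood of $Z$. Therefore
\[
d_Z-2m\rho\leq d_{g_k}\leq d_Z+e^{-B}\operatorname{length}(Z).
\]
For the upper bound, note that a chain needs each segment at most once. For the lower bound, successively replace the part of a curve between its first and last visit to the $\rho$-neighbourhood of a segment by a chain of cost at most $2\rho$. Proposition \ref{prop.network} and a diagonal argument finish the proof.
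\end{proof}

The converse implications in Theorem \ref{thm.limits} will rely on the following observation.

\begin{lem}\label{lem.converse}
If $g_k$ are metrics on $\Sph^n$ with $d_{g_k}\leq d_0+o(1)$ uniformly, then a subsequence of $(\Sph^n,g_k)$ converges to a space in $\cL_n$.
\end{lem}

\begin{proof}
The functions $d_{g_k}$ are asymptotically equicontinuous, so a subsequence converges uniformly to a pseudometric $d_\infty\leq d_0$. The associated quotient is the Gromov--Hausdorff limit, and hence a length space. Suppose $d_\infty(x,y)=0$. Then minimising $g_k$-geodesics from $x$ to $y$ subconverge, in the Hausdorff distance of $d_0$, to a connected set that contains $x$ and $y$ and on which $d_\infty(x,\cdot)=0$. So the fibres of the quotient map are connected.
\end{proof}

\section{Optimal Gromov--Hausdorff stability of $\Sph^2$}\label{sec.two}

\begin{proof}[Proof of Theorem \ref{thm.two}]
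Lemma \ref{lem.lambda} and the Gauss--Bonnet theorem give $2e^{-\delta}\leq\lambda\leq\chi(M)$. For small $\delta$, the surface is therefore a sphere, and $\kappa=1-\lambda/2\in[0,\delta]$. By uniformisation we write $g=e^{2\phi}g_0$. Operators and norms below refer to $g_0$.

It suffices to show that each sequence of such metrics with $\kappa\to0$ has a subsequence along which $\abs{d_g-d_0}\leq C\sqrt\kappa$, after M\"obius transformations. We omit the index of the sequence.

\emph{Step 1: decomposition of $\phi$.} Let $e^\psi$ be a first eigenfunction of $-4\Delta_g+R_g$, scaled so that $\psi$ has mean zero. The eigenvalue equation reads
\[
1-\Delta\phi=(1-\kappa)e^{2\phi}+2\Delta\psi+2\abs{\nabla\psi}^2 ,
\]
and integration gives $\int\abs{\nabla\psi}^2=2\pi\kappa$. Let $G$ be the mean zero solution of $-\Delta G=2\abs{\nabla\psi}^2-\kappa$. Put $\xi=G-2\psi$ and $U=\phi-\xi$. Then
\begin{equation}\label{eq.liouville}
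-\Delta U=(1-\kappa)(e^{2U+2\xi}-1).
\end{equation}
The Green function equals $-\frac1{2\pi}\log d_0+O(1)$, and its gradient lies in $L^{3/2}$. Green's formula and Jensen's inequality, as in \cite{BM}, give $\int e^{c\abs G/\kappa}\leq C$. The Moser--Trudinger inequality gives $\int e^{c\psi^2/\kappa}\leq C$. (If $\kappa=0$, then $\xi=0$.) Consequently, for each $p<\infty$ and small $\kappa$,
\begin{equation}\label{eq.xi}
\norm{\nabla\xi}_{L^{3/2}}+\norm{e^{2\abs\xi}-1}_{L^p}\leq C_p\sqrt\kappa .
\end{equation}
The constants do not depend on the conformal parametrisation.

\emph{Step 2: choice of parametrisation.} Let $\overline U$ be the mean of $U$. Green's formula for \eqref{eq.liouville} shows that $U-\overline U\geq-C$. With Jensen's inequality, it also shows that $e^{6(U-\overline U)}$ is bounded in $L^1_{\mathrm{loc}}$ on any fixed disc of $g$-area at most $1$, because $6<4\pi$.

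Translate and dilate a stereographic coordinate so that the largest $g$-area of a Euclidean unit disc is $1$ and is attained by the disc centred at the origin. The preceding bounds and \eqref{eq.xi} show that $\overline U$ is bounded. Hence $e^{2\phi}$ is bounded in $L^2_{\mathrm{loc}}(\R^2)$, and $U$ is bounded in $W^{2,2}_{\mathrm{loc}}(\R^2)$. A subsequential limit $U_\infty$ defines a conformal metric $e^{2U_\infty}g_0$ on $\R^2$ with curvature one and finite area. By the theorem of Chen and Li \cite{CL}, every such metric is a M\"obius pull-back of $g_0$. In particular its area is $4\pi$, so no area is lost at infinity. After a fixed M\"obius transformation we have $dV_g\rightharpoonup dV_{g_0}$ on $\Sph^2$.

By Hersch's balancing lemma, further M\"obius transformations achieve $\int x\,dV_g=0$ in $\R^3$. They stay in a compact set, since otherwise the balanced measures would subconverge to a point mass. Any limit of them balances $dV_{g_0}$ and so is an isometry. We may therefore assume both $\int x\,dV_g=0$ and $dV_g\rightharpoonup dV_{g_0}$.

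Carry out Step 1 in this parametrisation. All discs of a fixed small radius now have $g$-area at most $1$, so the argument above bounds $U$ in $W^{2,2}(\Sph^2)$. The limit measure is $dV_{g_0}$, so $U\to0$ uniformly.

\emph{Step 3: the linear estimate.} By \eqref{eq.liouville} and the balancing condition, $U$ is orthogonal to the coordinate functions, which span the kernel of $\Delta+2$. Thus
\[
\norm U_{W^{2,2}}\leq C\norm{\Delta U+2U}_{L^2}\leq C\sqrt\kappa+o(1)\norm U_{L^\infty},
\]
which gives $\norm U_{W^{2,2}}\leq C\sqrt\kappa$. With \eqref{eq.xi}, the function $b=e^\phi-1$ satisfies $\norm b_{L^3}+\norm{\nabla b}_{L^1}\leq C\sqrt\kappa$. For any $x\in\Sph^2$ and $r=d_0(x,\cdot)$, it follows that
\[
\int_0^\pi\max_{\partial B_s(x)}\abs b\,ds\leq\int_{\Sph^2}\Big(\frac{\abs b}{2\pi\sin r}+\abs{\nabla b}\Big)\leq C\sqrt\kappa .
\]
The left side bounds $\abs{d_g(x,y)-d_0(x,y)}$. Indeed, the round geodesic from $x$ to $y$ crosses each circle $\partial B_s(x)$ with $s<d_0(x,y)$ once and orthogonally, and every other curve from $x$ to $y$ crosses it at least once.

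\emph{Step 4: optimality.} Take $g=e^{2\varphi}g_0$ with $\varphi=\eps(3x_3^2-1)$. Then $\delta\leq C\eps^2$ by \eqref{eq.taylor}, and the area is $4\pi+O(\eps^2)$. The poles are at distance $\int_0^\pi e^{\eps(3\cos^2s-1)}ds\geq\pi+\pi\eps/2$. After normalisation, comparing diameters gives $\dGH\geq c\eps\geq c'\sqrt\delta$.
\end{proof}

\section{Optimal one-sided stability of $\Sph^3$}\label{sec.three}

Let $(M^3,g)$ be normalised with $0<\delta\leq\delta_0\leq\frac12(\nu_3-\nu_2)$. By \cite[Theorem 1.3]{BW}, the inequality $\nu(g)>\nu_2$ implies that $M\cong\Sph^3$ and that the Ricci flow shrinks to a round point at some time $T$. Lemma \ref{lem.lambda} gives $T\leq\frac3{2\lambda}\leq\frac14e^{2\delta/3}$.

Let $g(t)$, $t\in[0,1)$, be the flow with $g(0)=g/T$, and put $\tau=1-t$. The round flow with the same extinction time is $4\tau g_0$. In view of the bound on $T$, it suffices to prove that, after a diffeomorphism,
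\begin{equation}\label{eq.goal}
d_{g(0)}\leq2d_0+C\sqrt{\delta\log(1/\delta)}.
\end{equation}
In this section constants are universal, $o(1)$ refers to $\delta\to0$, and $\norm\cdot_p$ is the $L^p$ norm of $g(t)$.

\begin{lem}[Uniform bounds]\label{lem.bounds}
We have $\abs{\nabla^j\Rm}\leq C_j(t\tau)^{-1-j/2}$, $\operatorname{inj}g(t)\geq c\sqrt{t\tau}$ and $\diam g(t)\leq C$.
\end{lem}

\begin{proof}
For each flow, $\Lambda=\sup t\tau\abs{\Rm}$ is finite. Suppose $\Lambda_k\to\infty$ along a sequence of flows. Choose points at times $t_k$ where $L_k=\abs{\Rm}$ satisfies $t_k\tau_kL_k\geq\Lambda_k/2$. Then $\abs{\Rm}\leq8L_k$ for $\abs{t-t_k}\leq t_k\tau_k/2$. After rescaling by $L_k$, a subsequence converges to a complete, oriented, nonflat flow of bounded curvature that is defined for all real times and has entropy at least $\nu_3-\delta_0>\nu_2$.

By Hamilton--Ivey pinching, the limit is a $\kappa$-solution. Noncompact oriented $\kappa$-solutions have entropy at most $\nu_2$ \cite[Lemma 5.2]{BW}, so it is compact. But a compact flow with positive scalar curvature cannot exist for all future times. Hence $\Lambda\leq C$. The other bounds follow from Shi's estimates, noncollapsing, and \eqref{eq.dist} applied up to the extinction time.
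\end{proof}

Choose $t_1\in(1-\delta,1)$ so close to $1$ that the constant test function has $\W_{g(t_1)}(\cdot,1-t_1)\leq\nu_3+\delta$. Let $u=(4\pi\tau)^{-3/2}e^{-f}$ solve the conjugate heat equation with this constant density at time $t_1$. By \eqref{eq.mono},
\begin{equation}\label{eq.S}
\int_0^{t_1}\tau\int\abs S^2u\,dV\,dt\leq\delta .
\end{equation}
The equation for $f$ can be written as
\begin{equation}\label{eq.f}
\partial_tf=\abs{\nabla f}^2-\tr S .
\end{equation}

\begin{lem}[The potential is almost constant]\label{lem.f}
As $\delta\to0$, the pair $(g(t),f(t))$ converges to $(4\tau g_0,\bar f)$, where $\bar f=\log(2\sqrt\pi)$, smoothly on compact subintervals of $(0,1)$ and up to diffeomorphisms. Moreover $\abs{f-\bar f}\leq o(1)$ on $M\times[\delta,\frac34]$.
\end{lem}

\begin{proof}
By Lemma \ref{lem.bounds}, the parabolic Harnack inequality and interior estimates, any sequence with $\delta\to0$ subconverges smoothly on $\Sph^3\times(0,1)$, with $u>0$ in the limit. The limit metrics have entropy at least $\nu_3$, so they are round by \cite[Theorem 1.3]{BW}. By \eqref{eq.S}, the limit has $S=0$. Taking the trace shows that $f$ is spatially constant, so $\Ric=g/2\tau$. This proves the first claim.

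Suppose that $s\in[\delta,\frac14]$ and $\abs{f-\bar f}\leq1$ on $M\times[s,\frac34]$. Then $\int_s^{1/4}\norm S_2^2\,dt\leq C\delta$. For $t\in[s,\frac14]$, interior estimates for $u$ on the time interval $[t,2t]$ give $\abs S\leq C/t$ and $\abs{\nabla S}\leq Ct^{-3/2}$. With $m=t\norm S_\infty\leq C$, we thus have $\abs S\geq m/2t$ on a ball of radius $cm\sqrt t$. Hence $\norm S_2^2\geq cm^5t^{-1/2}$, and H\"older's inequality gives
\[
\int_s^{1/4}\norm S_\infty\,dt\leq C\int_s^{1/4}t^{-9/10}\norm S_2^{2/5}\,dt\leq C\delta^{1/5}s^{-1/10}\leq C\delta^{1/10}.
\]
By \eqref{eq.f}, $\max f$ and $\min f$ change at rate at most $\sqrt3\norm S_\infty$. So $\abs{f-\bar f}\leq o(1)$ on $M\times[s,\frac34]$, uniformly in $s$. A continuity argument allows us to take $s=\delta$.
\end{proof}

\begin{prop}[Removing the potential]\label{prop.E}
Let $E=\Ric-g/2\tau$. For small $\delta$ there is $t_*\in[\frac12,\frac34]$ with
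\[
\norm{E(t_*)}_2^2+\int_\delta^{t_*}\norm E_2^2\,dt\leq C\delta.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem.f}, $u$ is comparable to $1$ on $[\delta,\frac34]$. So $\int_\delta^{3/4}\norm S_2^2\,dt\leq C\delta$, and we can choose $t_*\in[\frac12,\frac34]$ with $\norm{S(t_*)}_2^2\leq C\delta$. Subtract from $f$ its mean value at time $t_*$ and call the result $\phi$. Then $\norm\phi_\infty=o(1)$ on $[\delta,t_*]$. Write $H=\nabla^2f$, so that $S=E+H$.

\emph{Step 1: coercivity.} The contracted Bianchi identity and Bochner's formula give
\[
\norm S_2^2=\norm E_2^2+\norm H_2^2+\int\tr E\,\Delta f,\qquad \norm{\Delta f}_2^2=\norm H_2^2+\int\Ric(\nabla f,\nabla f).
\]
In dimension three $\abs{\tr E}\leq\sqrt3\abs E$, and therefore
\[
\norm S_2^2\geq\Big(1-\frac{\sqrt3}2\Big)\big(\norm E_2^2+\norm H_2^2\big)-\frac{\sqrt3}2\int\Ric(\nabla f,\nabla f).
\]
Integration by parts yields $\norm{\nabla f}_4^2\leq4\norm\phi_\infty\norm H_2$ and $\norm{\nabla f}_2^2\leq\sqrt3\norm\phi_2\norm H_2$. The last integral is thus at most $o(1)\norm E_2\norm H_2+C\norm\phi_2\norm H_2$. We conclude that
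\begin{equation}\label{eq.coercive}
\norm E_2+\norm H_2\leq C(\norm S_2+\norm\phi_2)\qquad\text{on }[\delta,t_*].
\end{equation}

\emph{Step 2: the time $t_*$.} The Bianchi and Ricci identities give
\[
\nabla\big(\Delta\phi+\phi/\tau-\abs{\nabla f}^2\big)=2\Div S-\nabla\tr S-2S(\nabla f,\cdot).
\]
The eigenvalues of $-\Delta$ for $4\tau g_0$ are $j(j+2)/4\tau$, and none of them equals $1/\tau$. By Lemma \ref{lem.f}, at time $t_*$ we can therefore solve $\Delta(\Delta+1/\tau)\psi=\phi$ with $\norm\psi_{W^{2,2}}\leq C\norm\phi_2$. Pairing the identity with $\nabla\psi$ and integrating by parts, we find
\[
\norm\phi_2\leq C\norm S_2+C\norm{\nabla f}_4^2\leq C\norm S_2+o(1)\norm H_2 .
\]
Together with \eqref{eq.coercive}, this gives $\norm{\phi(t_*)}_2\leq C\sqrt\delta$.

\emph{Step 3: earlier times.} By \eqref{eq.f} and the conjugate heat equation,
\[
\frac d{dt}\int\phi^2u\,dV=-2\int\phi\,(\tr S)\,u\,dV.
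\]
Hence $\norm{\phi(t)}_2\leq C\sqrt\delta$ on $[\delta,t_*]$, by \eqref{eq.S} and the Cauchy--Schwarz inequality. Now apply \eqref{eq.coercive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.three}]
\emph{Step 1: the metric at time $t_*$.} By Lemma \ref{lem.f} and the slice theorem \cite{Ebi}, after a diffeomorphism the tensor $h=g(t_*)/4(1-t_*)-g_0$ is small in $C^2$ and divergence free for $g_0$. The linearisation of $\Ric_g-2g$ at $g_0$, coupled with the divergence, is overdetermined elliptic. It is also injective. Indeed, an element $k$ of its kernel satisfies $(\Delta+2)\tr k=0$, so $\tr k=0$, and then $\nabla^*\nabla k+2k=0$. Hence
\[
\norm h_{W^{2,2}}\leq C\norm{E(t_*)}_2+C\norm h_{C^2}\norm h_{W^{2,2}} .
\]
Since $W^{2,2}\subset C^0$ in dimension three, we obtain
\begin{equation}\label{eq.late}
(1-t_*)^{-1/2}d_{g(t_*)}\leq2d_0+C\sqrt\delta .
\end{equation}

\emph{Step 2: the interval $[2\delta,t_*]$.} We have $\partial_tE=\Delta_LE+E/\tau$, where $\Delta_L$ is the Lichnerowicz Laplacian. So $(\partial_t-\Delta)\abs E^2\leq Ct^{-1}\abs E^2$ for $t\leq t_*$. By Lemma \ref{lem.bounds}, the parabolic mean value inequality gives
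\[
\abs E^2(x,t)\leq Ct^{-5/2}\int_{t/2}^t\int_{B_{g(t)}(x,\sqrt t)}\abs E^2\,dV\,ds .
\]
A minimising $g(t)$-geodesic $\gamma$ has bounded length, and it meets each ball of radius $\sqrt t$ in a set of length at most $2\sqrt t$. Fubini's theorem and the Cauchy--Schwarz inequality thus give
\[
\int_\gamma\abs E\leq\frac Ct\Big(\int_{t/2}^t\norm E_2^2\,ds\Big)^{1/2}.
\]
For fixed endpoints and almost every $t$, we have $\frac d{dt}(\tau^{-1/2}d_{g(t)})=-\tau^{-1/2}\int_\gamma E(\dot\gamma,\dot\gamma)$. By Proposition \ref{prop.E}, the total change of $\tau^{-1/2}d_{g(t)}$ on $[2\delta,t_*]$ is therefore at most
\[
C\Big(\int_{2\delta}^{t_*}\frac{dt}t\Big)^{1/2}\Big(\int_{2\delta}^{t_*}\frac1t\int_{t/2}^t\norm E_2^2\,ds\,dt\Big)^{1/2}\leq C\sqrt{\delta\log(1/\delta)}.
\]
Finally, $d_{g(0)}\leq d_{g(2\delta)}+C\sqrt\delta$ by \eqref{eq.dist} and Lemma \ref{lem.bounds}. With \eqref{eq.late}, this proves \eqref{eq.goal}.

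\emph{Step 3: optimality.} On $\Sph^3\subset\R^4$ put $\rho=(x_3^2+x_4^2)^{1/2}$. For small $\eps>0$ let $w=\eps^{1/10}$, $L=\log(1/\eps)$ and
\[
g=e^{2\varphi}g_0,\qquad\varphi=\frac\eps2\log\frac{1+w^2}{\rho^2+w^2}\geq0.
\]
Then $\norm\varphi_{L^1}\leq C\eps$, $\norm\varphi_{W^{1,2}}^2\leq C\eps^2L$ and $\norm\varphi_{C^3}\leq C\eps^{7/10}$. So $\Vol(g)=V_3+O(\eps)$, and $\delta\leq C\eps^2L$ by \eqref{eq.taylor}.

Let $p_1,p_2,p_3$ be equally spaced points on the circle $\{\rho=0\}$. On $\{\rho\leq w\}$ we have $\varphi\geq c\eps L$, so a curve from $p_1$ to $p_2$ in this tube has $g$-length at least $\frac{2\pi}3+c\eps L$. Suppose instead that the curve contains a point $q$ with $\rho(q)>w$. Let $a$, $b$ and $\ell=\frac{2\pi}3$ be the sides of the round triangle $p_1qp_2$, and let $s$ be its semiperimeter. The Gram determinant of the three vertices is
\[
\tfrac34\rho(q)^2=4\sin s\,\sin(s-a)\sin(s-b)\sin(s-\ell)\leq2(a+b-\ell).
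\]
The curve then has length at least $\frac{2\pi}3+\frac38w^2$, and $w^2\gg\eps L$.

After normalisation, the three distances between the $p_i$ therefore sum to at least $2\pi+c\eps L$, and $\eps L\geq c\sqrt{\delta\log(1/\delta)}$. For any three points of $(\Sph^3,d_0)$ the corresponding sum is at most $2\pi$. Applying this to preimages of the $p_i$ under $\Psi$ proves the last assertion.
\end{proof}

\section{Ricci flow stability of $\Sph^n$}\label{sec.flow}

Almost Euclidean entropy is known to imply a small bound for $t\abs{\Rm}$ \cite{Wan,LNN}. We need this bound with a precise constant. That constant matches the coefficient in Cheng's expansion $-\frac16\abs{\Rm}^2\tau^2$ of the $\W$-functional for a fixed metric \cite{Che}.

\begin{prop}[Curvature from entropy]\label{prop.pseudo}
For each $n$ and $\alpha>0$ there is $\eps_0>0$ with the following property. If $(M^n,g)$ is closed and $\mu(g,\tau)\geq-\eps$ for all $\tau\in(0,\theta]$, where $0<\eps\leq\eps_0$, then the Ricci flow of $g$ exists on $[0,\theta]$ and satisfies $t^2\abs{\Rm}^2\leq(6+\alpha)\eps$ there.
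\end{prop}

\begin{proof}
Otherwise there are counterexamples with $\eps_k\to0$. Put $m_k^2=(6+\alpha)\eps_k$. Consider the first time at which $t\abs{\Rm}=m_k$ at some point $x_k$, and rescale this time to $1$. Then
\[
\abs{\Rm}\leq m_k/t\ \text{ on }(0,1],\qquad\abs{\Rm}(x_k,1)=m_k,\qquad\mu(g_k(0),\tau)\geq-\eps_k\ \text{ for }\tau\leq1.
\]
Let $u_k$ be the conjugate heat kernel based at $(x_k,1)$, and put $\tau=1-t$. Its $\W$-entropy is nonpositive \cite[Section 9]{Per}, so \eqref{eq.mono} gives
\begin{equation}\label{eq.Sk}
\int_0^12\tau\int\abs{S_k}^2u_k\,dV\,dt\leq\eps_k .
\end{equation}
By noncollapsing, the pointed flows subconverge on $(0,1]$ to a static flat flow. The $u_k$ converge locally smoothly for $t<1$ to its heat kernel $u$, see \cite{Lu}. By \eqref{eq.Sk}, the limit satisfies $\nabla^2f=g/2\tau$. It is therefore $\R^n$, and $u=(4\pi\tau)^{-n/2}e^{-\abs x^2/4\tau}$.

Shi's estimates give $\abs{\nabla^j\Rm}\leq C_jm_kt^{-1-j/2}$. Hence $\Rm/m_k$ subconverges smoothly to a solution $\rho$ of the Euclidean heat equation with $\abs\rho\leq1/t$. The algebraic curvature tensor $A=\rho(0,1)$ satisfies
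\[
\abs A=1,\qquad\int_{\R^n}\rho(\cdot,t)\,u(\cdot,t)\,dx=A\quad\text{for }0<t<1.
\]
By \eqref{eq.Sk}, the tensors $S_k/m_k$ subconverge weakly in $L^2_{\mathrm{loc}}$ to a tensor $\sigma$ with
\begin{equation}\label{eq.sigma}
\int_0^12\tau\int\abs\sigma^2u\,dx\,dt\leq\frac1{6+\alpha}.
\end{equation}

With the convention that $R_{abab}$ is a sectional curvature, the Ricci and Bianchi identities give, for any metric and potential,
\[
\nabla_aS_{bc}-\nabla_bS_{ac}=-\nabla_dR_{abcd}+R_{abcd}\nabla_df .
\]
In the limit, $\partial_a\sigma_{bc}-\partial_b\sigma_{ac}=-u^{-1}\partial_d(u\rho_{abcd})$ in the sense of distributions. We test this with $uA_{abce}x_e$; Gaussian decay and \eqref{eq.sigma} justify removing a spatial cutoff. For almost every $t$ we obtain
\[
\int\sigma_{bc}B_{bc}\,u\,dx=\abs A^2=1,\qquad B_{bc}=2A_{abcd}(y_ay_d-\delta_{ad}),\quad y=x/\sqrt{2\tau}.
\]
Under $u\,dx$ the vector $y$ is a standard Gaussian. The first Bianchi identity gives $A_{abcd}A_{dbca}=\frac12\abs A^2$, and so
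\[
\int\abs B^2u\,dx=4\big(\abs A^2+A_{abcd}A_{dbca}\big)=6.
\]
By the Cauchy--Schwarz inequality, $\int\abs\sigma^2u\,dx\geq\frac16$ for almost every $t$. This contradicts \eqref{eq.sigma}.
\end{proof}

The following estimate is contained in \cite{Che}. We include a short proof for completeness.

\begin{lem}\label{lem.sphere}
As $\tau\to0$, we have $\mu(g_0,\tau)\geq-\big(\frac{n(n-1)}3+o(1)\big)\tau^2$.
\end{lem}

\begin{proof}
By rearrangement, $m(\tau)=\mu(g_0,\tau)$ has a minimiser $u=v^2$ that is a nonincreasing function of the distance $r$ from a pole. Let $\hat v$ and $\hat r$ be the corresponding objects for $g_0/\tau$. Comparing $\W(\hat v,1)=m(\tau)\to0$ with $\W(\hat v,\frac12)\geq\nu_n$ bounds $\hat v$ in $W^{1,2}$. Monotonicity gives $\hat v^2\leq C\hat r^{-n}$. The Euler--Lagrange equation implies $-4\Delta\hat v\leq(\log\hat v^2+C)\hat v$, and testing this with $e^{2\hat r}\hat v$ gives $\int e^{2\hat r}\hat v^2\leq C$.

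Every subsequential limit of $\hat v$ is thus a radial extremal of the Euclidean logarithmic Sobolev inequality at scale one, and hence the centred Gaussian \cite{Car}. So the law of $Y=r^2/2\tau$ under $u\,dV$ converges, with all moments, to the $\chi^2$ distribution with $n$ degrees of freedom.

Put $a=\frac1{2\tau}-(n-1)$, so that $S=\nabla^2f-ag_0$. The Euler--Lagrange equation gives $\Div(uS)=0$, so $S$ is orthogonal in $L^2(u\,dV)$ to all Hessians. For almost every $\tau$ we also have $m'(\tau)=\int(\tr S)u\,dV$. Consequently, for every smooth $F$,
\[
-a\,m'(\tau)=\int\abs S^2u\,dV\leq\int\abs{\nabla^2F-ag_0}^2u\,dV .
\]
Take $F=(\frac1{4\tau}-\frac{n-1}3)r^2$, multiplied by a fixed cutoff equal to $1$ near the pole. Then $\abs{\nabla^2F-ag_0}\leq C(1+Y)$ everywhere. Where $Y$ is bounded, this tensor has radial eigenvalue $\frac{n-1}3$ and tangential eigenvalues $\frac{n-1-Y}3+o(1)$. The right side therefore converges to
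\[
\frac{(n-1)^2}9+\frac{(n-1)(2n+1)}9=\frac{n(n-1)}3 .
\]
Since $m$ is locally Lipschitz and tends to $0$ as $\tau\to0$, integration proves the lemma.
\end{proof}

\begin{prop}[The flow becomes round instantly]\label{prop.round}
Let $(M_k^n,g_k)$ be normalised with $\liminf\nu(g_k)\geq\nu_n$. Suppose that for some $\theta_k\to0$,
\[
\inf_{0<\tau\leq\theta_k}\mu(g_k,\tau)\geq-\Big(\frac{n(n-1)}3+o(1)\Big)\theta_k^2 .
\]
Then there is $s=s(n)>0$ such that, for large $k$, the Ricci flows exist on $[0,s]$ with $\abs{\Rm}\leq C/t$. After diffeomorphisms, a subsequence converges smoothly on $\Sph^n\times(0,s]$ to $(1-2(n-1)t)g_0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop.pseudo}, the flows exist on $[0,\theta_k]$ with $\abs{\Rm}\leq C\theta_k/t$, and
\[
\abs{\Rm}^2\leq2n(n-1)+o(1)\qquad\text{at time }\theta_k .
\]
They therefore continue on $[\theta_k,s]$ with uniformly bounded curvature, for some $s=s(n)\leq\frac1{4(n-1)}$. By Lemma \ref{lem.lambda} and the monotonicity of $\lambda$, the average scalar curvature is at least $n(n-1)-o(1)$ at all times. In particular, the volume decreases and stays at most $V_n$.

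Let $I$ be the curvature tensor of constant sectional curvature one. Then $\abs I^2=2n(n-1)$ and $\langle\Rm,I\rangle=2R$. At time $\theta_k$ we find
\[
\int\abs{\Rm-I}^2\,dV=\int\big(\abs{\Rm}^2-4R+2n(n-1)\big)\,dV\to0 .
\]
Put $K_k(t)=(1-2(n-1)(t-\theta_k))^{-1}$ and $D=\Rm-K_kI$. Since $K_kI$ solves Hamilton's curvature ODE, we have $(\partial_t-\Delta)\abs D^2\leq C\abs D^2$ on $[\theta_k,s]$. Hence $\int\abs D^2\,dV\to0$ uniformly on this interval.

The bounds on curvature, entropy and volume also bound the diameters there. So a subsequence converges on $(0,s]$ to a flow on a closed manifold with constant curvature $(1-2(n-1)t)^{-1}$. Its entropy is at least $\nu_n$, which excludes nontrivial quotients of $\Sph^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.flow}]
If the convergence statement failed for $\eta=1/k$ and every $k$, Proposition \ref{prop.round} would apply to the counterexamples. For some large $k$, we would then have $M_k\cong\Sph^n$, with $g_k(s)$ as close to constant positive curvature as we wish. By the theorems of Hamilton \cite{Ham82} and Huisken \cite{Hui}, the normalised flow of such a metric converges exponentially to a round metric. This is a contradiction.

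Monotonicity and upper semicontinuity now give $\nu(g)\leq\nu_n$. If equality holds, then $\nu$ is constant along the flow, so $g$ is a shrinking soliton. Its normalised flow moves by diffeomorphisms and converges to a round metric, so $g$ is round.

For the last assertion, use Lemma \ref{lem.sphere} to fix $\theta\leq\min\{\eta,\tau_0\}$ such that $g_0$ satisfies \eqref{eq.small} with $\eta/2$ in place of $\eta$. Then take $\eps=\eta\theta^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.limits}]
Assume (a). Apply Theorem \ref{thm.flex} to $(\Sph^n,g_0)$ and normalise the volumes. The scaling factors tend to $1$, and $\mu(g_0,\cdot)$ is uniformly continuous on $(0,2]$. This gives (b) with conformal metrics. For $n=3$, (b) trivially implies (c).

Now take a normalised sequence satisfying the entropy conditions of (b). By Lemma \ref{lem.sphere}, Proposition \ref{prop.round} applies if $\theta_k\to0$ slowly enough. Along a subsequence and after diffeomorphisms, \eqref{eq.dist} gives
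\[
d_{g_k}\leq d_{g_k(t)}+C\sqrt t\leq d_0+C\sqrt t+o(1)\qquad\text{for each }t\in(0,s].
\]
Hence $d_{g_k}\leq d_0+o(1)$. For a sequence as in (c), the same inequality follows from Theorem \ref{thm.three}, because $\delta\geq0$ in dimension three, with equality only for round metrics \cite[Theorem 1.3]{BW}. In both cases, Lemma \ref{lem.converse} yields a subsequence converging to a space in $\cL_n$. This proves (a) and the compactness statement.
\end{proof}

\end{document}
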